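# Maximum deviations of kernel density estimates for time series over the full range of bandwidths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the maximum deviation of a kernel density estimate of a stationary process has the Gumbel limit known for independent data. For processes with conditional densities, one condition on the partial sums of these densities suffices. The bandwidth need only satisfy $b\to0$ and $nb/\log^3(1/b)\to\infty$. Both requirements are sharp. When the partial sums have a scaling limit, we find the limit law in every regime, including a mixture of Gumbel laws at the critical bandwidth. This extends the density theorems of Liu and Wu (2010) and fills the gaps in their dichotomy for long-memory linear processes. For mixing processes, the rate $k^{-a}$ suffices for all these bandwidths when $a>1$, but not when $a=1$.

## 1. Introduction

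Let $(X_k)$ be a stationary process with marginal density $f$, estimated by

$$f_n(x)=\frac1{nb}\sum_{k=1}^nK\Big(\frac{X_k-x}{b}\Big),\qquad b=b_n\to0 .$$

Simultaneous confidence bands over a compact interval $T$ are based on

$$\Delta_n=\sup_{x\in T}|V_n(x)|,\qquad V_n(x)=\sqrt{\frac{nb}{\lambda_Kf(x)}}\,[f_n(x)-\mathsf Ef_n(x)],\qquad \lambda_K=\int K^2 .$$

Write $L=\log(|T|/b)$ and $u_n=\sqrt{2L}$. For independent data, Bickel and Rosenblatt (1973) proved that

$$\mathsf P\big(u_n(\Delta_n-d_n)\le z\big)\to e^{-2e^{-z}},\qquad z\in\mathbb R, \tag{1.1}$$

with $d_n$ as in Section 2. Neumann (1998) treated exponentially $\beta$-mixing processes, and Fan and Yao (2003, page 208) conjectured that (1.1) persists under mixing conditions.

The strongest results on (1.1) for time series known to us are those of Liu and Wu (2010). For processes with an additive innovation and $b=n^{-\delta}$, they require a coupling distance to decay like $n^{-\gamma}$ with $\gamma>\delta/(1-\delta)$. For other processes they require geometric decay. For linear processes with coefficients $j^{-\beta}\ell(j)$, $1/2<\beta<1$, their Gumbel limit is available only when $\beta>\sqrt3/2$. They also obtain a half-normal limit for large bandwidths, but their results stop short of the transition on both sides. The later martingale coupling of Cattaneo, Masini and Underwood (2022) allows general dependence. In its application to partitioning estimates, however, it needs the analogue of $nb^3\to\infty$, up to logarithms.

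Here we remove the decay conditions and locate the transition. We show that $V_n$ is approximately a stationary Gaussian process plus a smoothed sum of conditional densities, whatever the strength of the dependence. It follows that (1.1) holds as soon as this sum is negligible. When it is not negligible but has a scaling limit, it is asymptotically independent of the Gaussian extremes, and this determines the other limit laws.

The decomposition into a martingale and a conditional mean is that of Wu and Mielniczuk (2002) and Liu and Wu (2010). Embedding a dependent sample in a Poisson process was Neumann's (1998) approach, and we use the soft local times of Popov and Teixeira (2015) for this purpose. The step that permits strong dependence is to bound the *compensated* mismatch between the sample and the Poisson process. The effect of a deterministic drift on Gaussian extremes is already in Bickel and Rosenblatt (1973). Our treatment of a random drift uses noise sensitivity, in the spirit of Benjamini, Kalai and Schramm (1999).

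Section 2 states the general results, and Section 3 applies them to causal, linear and mixing processes. Sections 4 and 5 contain the proofs. We assume conditional densities throughout, as Liu and Wu do, and we do not treat their regression estimates.

## 2. Main results

Let $(\xi_k)_{k\in\mathbb Z}$ be stationary, let $\mathcal F_k=\sigma(\xi_j:j\le k)$, and let $X_k$ be a fixed measurable function of $(\dots,\xi_{k-1},\xi_k)$. One may take $\xi_k=X_k$, or take the $\xi_k$ to be independent innovations. Fix a compact interval $J$ containing $T$ in its interior. Our conditions are as follows.

(C1) $b\to0$ and $nb/L^3\to\infty$.

(C2) $f$ is positive and Hölder continuous on $J$.

(C3) On $J$, the conditional law of $X_k$ given $\mathcal F_{k-1}$ has a density $p_k$, and $\mathsf E\int_Jp_1^q<\infty$ for some $q>2$.

(C4) $K$ vanishes outside $[-A,A]$, is Lipschitz on $[-A,A]$, and $\int K=1$.

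Put $K_1=[K^2(-A)+K^2(A)]/(2\lambda_K)$ and $K_2=\int_{-A}^A(K')^2/(2\lambda_K)$, and let

$$d_n=u_n+\frac1{u_n}\log\big(K_1\sqrt{L/\pi}\big)\ \text{ if }K_1>0,\qquad d_n=u_n+\frac1{u_n}\log\frac{\sqrt{K_2/2}}{\pi}\ \text{ if }K_1=0 .$$

We measure dependence by the size of

$$D_n(x)=\sum_{k=1}^n[p_k(x)-f(x)]\qquad\text{in the norm}\qquad \|h\|_b=\sup_{I\subset J,\ |I|=b}\Big(\frac1b\int_Ih^2\Big)^{1/2},$$

where $I$ ranges over intervals. Note that $\|h\|_b\le\sup_J|h|$ and $\|h\|_b\le b^{-1/q}(\int_J|h|^q)^{1/q}$.

### 2.1. Limit distributions

**Theorem 2.1.** *Assume (C1)–(C4). Then (1.1) holds provided that*

$$\|D_n\|_b=o_{\mathsf P}\big(\sqrt{n/(bL)}\big). \tag{2.1}$$

In this case $\sup_T|f_n-f|=o_{\mathsf P}(1/L)$, so $f_n$ may replace $f$ in the denominator of $V_n$ when forming bands.

To see what happens when (2.1) fails, suppose that $D_n$ has a scaling limit.

(C5) There are constants $s_n>0$ such that $D_n/s_n\Rightarrow D$ in $C(J)$ and $\lim_{\eta\downarrow0}\limsup_{n}s_{\lceil\eta n\rceil}/s_n=0$.

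The last requirement holds if $s_n$ is regularly varying with positive index.

**Theorem 2.2.** *Assume (C1)–(C5). Put $\kappa_n=s_n\sqrt{b/n}$ and $g=D/\sqrt{\lambda_Kf}$.*

*(i) If $u_n\kappa_n\to c\in[0,\infty)$, then for all $z$,*

$$\mathsf P\big(u_n(\Delta_n-d_n)\le z\big)\to\mathsf E\exp\Big\{-\frac{2e^{-z}}{|T|}\int_T\cosh(c\,g(x))\,dx\Big\}.$$

*(ii) If $u_n\kappa_n\to\infty$, then $(\Delta_n-d_n)/\kappa_n\Rightarrow\max_T|g|$.*

*(iii) Unless $D$ vanishes on $T$ almost surely, (1.1) holds if and only if $bLs_n^2/n\to0$.*

Thus the rate in (2.1) cannot be improved. The next result shows that (C1) cannot be weakened to $nb\ge cL^3$ for any constant $c$, even under independence.

**Proposition 2.1.** *Let the $X_k$ be i.i.d. uniform on $[0,1]$, let $T\subset(0,1)$, and let $K=\mathbf 1_{[-1/2,1/2]}$. If $b\to0$ and $nb/L^3\to c\in(0,\infty)$, then*

$$\limsup_{n\to\infty}\mathsf P\big(u_n(\Delta_n-d_n)\le z\big)\le\exp\big\{-2e^{-z}\cosh\sqrt{2/(9c)}\big\}<e^{-2e^{-z}}.$$

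### 2.2. Strong approximation

Let $Z(t)=\lambda_K^{-1/2}\int K(s-t)\,dB(s)$, where $B$ is a Brownian motion. Write $K_x(y)=K((y-x)/b)$ and

$$N_n(x)=\frac1{\sqrt{nb\lambda_Kf(x)}}\int K_x(y)D_n(y)\,dy .$$

**Theorem 2.3.** *Assume (C1)–(C4). Let $s_n>0$ be any constants with $\|D_n\|_b=O_{\mathsf P}(s_n)$, and put $\kappa_n=s_n\sqrt{b/n}$. On an enlarged probability space there is a process $Z_n$, distributed as $(Z(x/b))_{x\in T}$ and independent of $\mathcal F_0$, such that for some $\epsilon>0$,*

$$\sup_T|V_n-Z_n-N_n|=O_{\mathsf P}\Big(\sqrt{\frac{Ls_n}{n}}+\frac{\log n}{\sqrt{nb}}+b^{\epsilon}\Big)=o_{\mathsf P}(\kappa_n+u_n^{-1}). \tag{2.2}$$

Such constants $s_n$ always exist, so this theorem places no restriction on the strength of the dependence.

## 3. Applications

Conditions (C1) and (C4) are in force throughout this section.

### 3.1. Processes with an additive innovation

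Let $X_k=\varepsilon_k+Y_k$, where the $\varepsilon_k$ are i.i.d. and $Y_k$ is a fixed measurable function of $(\dots,\varepsilon_{k-2},\varepsilon_{k-1})$. Assume that $\varepsilon_0$ has a bounded density $f_\varepsilon$ with two bounded derivatives, and that $f>0$ on $T$.

Following Wu (2005), let $X_i'$ be $X_i$ with $\varepsilon_0$ replaced by an independent copy $\varepsilon_0'$. Put

$$\omega_i=\|\min(1,|X_i-X_i'|)\|_2,\qquad \mathcal Z_n=\sum_{j\in\mathbb Z}\Big(\sum_{k=1}^n\omega_{k-j}\Big)^2 .$$

**Theorem 3.1.** *If $bL\mathcal Z_n/n\to0$, then (1.1) holds. In particular, if $\sum_i\omega_i<\infty$, then (1.1) holds for every bandwidth satisfying (C1).*

Our $\mathcal Z_n$ is at most that of Liu and Wu (2010). Compared with their Theorem 2.1, we drop the moment condition, the decay condition $\gamma>\delta_1/(1-\delta_1)$, and the restriction to polynomial bandwidths.

Their condition (2.3) is printed as $\mathcal Z_nb/n=o(\log n)$. It has to be read as $o(1/\log n)$, in agreement with their Theorem 2.3(i). Indeed, the Gaussian linear process with coefficients $j^{-0.95}$ and $b=n^{-0.1}$ meets the printed conditions, yet violates (1.1) by the next theorem.

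### 3.2. Long-memory linear processes

In the setting of Section 3.1, let $X_k=\sum_{j\ge0}a_j\varepsilon_{k-j}$ with $a_0=1$, $\mathsf E\varepsilon_0=0$, $\mathsf E\varepsilon_0^2=1$ and $\sum a_j^2<\infty$. Theorem 3.1 covers the case $\sum|a_j|<\infty$.

**Theorem 3.2.** *Suppose that $\sum|a_j|=\infty$ and $a_j\ge0$ for all large $j$. Let $\sigma_n^2=\mathsf{Var}(X_1+\dots+X_n)$, and let $\zeta$ be standard normal. Then the conclusions of Theorem 2.2 hold with*

$$\kappa_n=\sigma_n\sqrt{b/n},\qquad g=\zeta f'/\sqrt{\lambda_Kf}.$$

*In particular, if $f$ is not constant on $T$, then (1.1) holds if and only if $bL\sigma_n^2/n\to0$.*

For $a_j=j^{-\beta}\ell(j)$ with $\ell$ slowly varying, $\kappa_n$ is asymptotically a constant multiple of $b^{1/2}n^{1-\beta}\ell(n)$. If $\ell\equiv1$ and $b=n^{-\delta}$ with $0<\delta<1$, the Gumbel limit therefore holds exactly when $\delta>2-2\beta$, for every $\beta\in(1/2,1)$.

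The half-normal limit begins as soon as $\kappa_n\gg L^{-1/2}$, provided that $\Delta_n$ is centered at $d_n$. Liu and Wu obtained it for $\kappa_n\gg L^{1/2}$, where this centering is negligible.

### 3.3. Mixing processes

Define

$$\alpha(k)=\sup_x\mathsf E\big|\mathsf P(X_k\le x\mid\mathcal F_0)-\mathsf P(X_k\le x)\big|,$$

$$\beta(k)=\mathsf E\sup_{S}\big|\mathsf P(X_k\in S\mid\mathcal F_0)-\mathsf P(X_k\in S)\big|,$$

where $S$ ranges over Borel sets. These are at most twice the usual strong mixing and absolute regularity coefficients of $(X_k)$ when $\xi_k=X_k$.

**Theorem 3.3.** *Assume (C2), and suppose that the conditional densities exist on $J$ and are bounded by a constant. Then (1.1) holds if, for some $a>1$, either*

*(i) $\beta(k)=O(k^{-a})$, or*

*(ii) $\alpha(k)=O(k^{-a})$ and the $p_k$ are Lipschitz on $J$ with a nonrandom constant.*

*Both statements are false for $a=1$.*

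Part (ii) contains Theorem 2.2 of Liu and Wu (2010). To see this, let $X_k^*$ be $X_k$ with all innovations up to time $0$ resampled. For bounded $f$ and every $h>0$,

$$\alpha(k)\le Ch+\mathsf P(|X_k-X_k^*|>h),$$

so their assumptions make $\alpha(k)$ decay geometrically.

## 4. Proofs of Theorems 2.1–2.3

The letter $C$ denotes constants that do not depend on $n$, and $n$ is taken large. We cover $J$ by $O(1/b)$ subintervals of length $b$, called *cells*. Since

$$K=K(-A)\mathbf 1_{[-A,A]}+\int_{-A}^AK'(t)\mathbf 1_{[t,A]}\,dt,$$

any signed measure or Wiener integral $Q$ satisfies

$$\Big|\int K_x\,dQ\Big|\le C\sup\big\{|Q(I)|:\ I\text{ an interval in }[x-Ab,x+Ab]\big\}. \tag{4.1}$$

Let $\tau_1,\tau_2,\dots$ be i.i.d. standard exponential variables, independent of the process, and put $G_k=\sum_{j=1}^k\tau_jp_j$. The theorems follow from three lemmas, which are proved in Sections 4.1–4.3.

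**Lemma 4.1.** *There is a Poisson process $\Pi$ on $J$ with intensity $nf$, independent of $\mathcal F_0$, such that the signed measure*

$$Q_n=\Big(\sum_{k=1}^n\delta_{X_k}-G_n\,dx\Big)-(\Pi-nf\,dx)$$

*on $J$ satisfies, for every $R>0$,*

$$\mathsf P\Big(\|G_n-nf\|_b\le R,\ \ \sup_{x\in T}\Big|\int K_x\,dQ_n\Big|>C\sqrt{(bR+L)L}\Big)\le Cb^2 .$$

**Lemma 4.2.** *Let $\gamma$ be the Hölder exponent of $f$. From $\Pi$ and an independent uniform variable one can construct $Z_n$, distributed as $Z(\cdot/b)$, such that*

$$\sup_{x\in T}\Big|\frac{\int K_x\,d(\Pi-nf\,dy)}{\sqrt{nb\lambda_Kf(x)}}-Z_n(x)\Big|=O_{\mathsf P}\Big(\frac{\log n}{\sqrt{nb}}+b^\gamma\sqrt L\Big).$$

For $h\in C(T)$, write $\Psi(z,h)=\exp\{-2e^{-z}|T|^{-1}\int_T\cosh h\}$.

**Lemma 4.3.** *Let $Z',Z''$ be independent copies of $Z(\cdot/b)$, and let $Z_n=\sqrt{1-\eta_n}\,Z'+\sqrt{\eta_n}\,Z''$, where $\eta_n\to\eta\in(0,1]$.*

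*(i) For every $z$ and every compact $\mathcal H\subset C(T)$,*

$$\sup_{h\in\mathcal H}\Big|\mathsf P\Big(\sup_T|Z_n+h/u_n|\le d_n+z/u_n\ \Big|\ Z'\Big)-\Psi(z,h)\Big|\to0\quad\text{in probability.}$$

*(ii) For every nondegenerate interval $I\subset T$, $\sup_I(\pm Z_n)=d_n+O_{\mathsf P}(1/u_n)$.*

**Proof of Theorem 2.3.** Put $R_n=\sum_{k=1}^n(\tau_k-1)p_k$, so that $G_n-nf=D_n+R_n$. Then

$$nb[f_n(x)-\mathsf Ef_n(x)]=\int K_x\,d(\Pi-nf\,dy)+\int K_xD_n+\int K_xR_n+\int K_x\,dQ_n .$$

Divide by $\sqrt{nb\lambda_Kf(x)}$. Lemma 4.2 deals with the first term, and the second becomes $N_n$.

The sum $R_n$ is a martingale. Burkholder's and Minkowski's inequalities with (C3) give $\mathsf E\int_J|R_n|^q\le Cn^{q/2}$, and hence $\|R_n\|_b=O_{\mathsf P}(b^{-1/q}\sqrt n)$. Since $|\int K_xh|\le Cb\|h\|_b$, the third term contributes $O_{\mathsf P}(b^{1/2-1/q})$.

For the fourth term, apply Lemma 4.1 with $R$ a large multiple of $s_n+b^{-1/q}\sqrt n$. Because $n\ge1/b$, its contribution is

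$$O_{\mathsf P}\big(\sqrt{Ls_n/n}+\sqrt L\,b^{1/4-1/(2q)}+L/\sqrt{nb}\big).$$

This proves the first bound in (2.2).

For the second bound, note that $\log n/\sqrt{nb}=o(1/u_n)$. This follows from (C1) when $b\le n^{-1/2}$, since then $\log n\le3L$, and it is immediate when $b>n^{-1/2}$. Finally,

$$Ls_n/n=\kappa_nL/\sqrt{nb}=o(\kappa_n/u_n)=o\big((\kappa_n+1/u_n)^2\big).\qquad\square$$

This proof and those of Lemmas 4.1 and 4.2 apply to any stretch of the sample. They remain valid if the filtration is enlarged by variables independent of the process.

**Proof of Theorem 2.1.** By (2.1) we can choose $s_n$ in Theorem 2.3 so that $\kappa_n=o(1/u_n)$. Since $\sup_T|N_n|\le C\sqrt{b/n}\,\|D_n\|_b$, we obtain $\Delta_n=\sup_T|Z_n|+o_{\mathsf P}(1/u_n)$. Now use Lemma 4.3(i) with $\eta_n=1$ and $h=0$. $\square$

**Proof of Theorem 2.2.** By (C5) and $\int K=1$, we have $g_n:=N_n/\kappa_n\Rightarrow g$ in $C(T)$.

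(i) Fix a small $\eta>0$ and let $m=n-\lceil\eta n\rceil$. Write $h_n=u_nN_n=h_n'+h_n''$, where $h_n'$ comes from $D_m$ and $h_n''$ from $D_n-D_m$. By stationarity, $D_n-D_m$ has the law of $D_{\lceil\eta n\rceil}$. Hence (C5) shows that $h_n'$ and $h_n''$ are tight in $C(T)$. It also shows that for each $\epsilon>0$,

$$\lim_{\eta\downarrow0}\limsup_{n\to\infty}\theta_n=0,\qquad\text{where }\theta_n=\mathsf P\big(\sup_T|h_n''|>\epsilon\big).$$

Apply Theorem 2.3, with bandwidth $b_n$, to $X_1,\dots,X_m$, and call the Gaussian process $Z'$. Add the auxiliary variables of this construction to $\mathcal F_m$. Apply the theorem again to $X_{m+1},\dots,X_n$, and call the Gaussian process $Z''$. Then $Z''$ is independent of $(Z',h_n')$. With $Z_n=\sqrt{m/n}\,Z'+\sqrt{1-m/n}\,Z''$, we have

$$\sup_T|V_n-Z_n-h_n/u_n|=o_{\mathsf P}(1/u_n).$$

Condition on $(Z',h_n')$ and use Lemma 4.3(i) together with the tightness of $h_n'$. This gives

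$$\begin{aligned}\mathsf P\big(u_n(\Delta_n-d_n)\le z\big)&\le\mathsf E\Psi(z+2\epsilon,h_n')+\theta_n+o(1)\\&\le\mathsf E\Psi(z+3\epsilon,h_n)+2\theta_n+o(1).\end{aligned}$$

The second step uses $\cosh(x+y)\le e^{|y|}\cosh x$. In the same way, the probability is at least $\mathsf E\Psi(z-3\epsilon,h_n)-2\theta_n-o(1)$. Since $h_n\Rightarrow cg$, it remains to let $n\to\infty$, then $\eta\to0$, then $\epsilon\to0$.

(ii) By Theorem 2.3, $\Delta_n=\sup_T|Z_n+\kappa_ng_n|+o_{\mathsf P}(\kappa_n)$. Partition $T$ into finitely many intervals, and let $w_n$ be the largest oscillation of $g_n$ on any of them. Applying Lemma 4.3(ii) to each interval and to both signs gives

$$\Big|\sup_T|Z_n+\kappa_ng_n|-d_n-\kappa_n\max_T|g_n|\Big|\le2\kappa_nw_n+O_{\mathsf P}(1/u_n).$$

Here $1/u_n=o(\kappa_n)$. By tightness, $w_n$ is small in probability when the partition is fine. This proves (ii).

(iii) Sufficiency is (i) with $c=0$. For necessity, note that the preceding arguments apply along subsequences. If $u_n\kappa_n\to c\in(0,\infty)$ along a subsequence, the limit in (i) is strictly smaller than $e^{-2e^{-z}}$. If $u_n\kappa_n\to\infty$ along a subsequence, then $u_n(\Delta_n-d_n)$ is not tight, by (ii). $\square$

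### 4.1. Proof of Lemma 4.1

*Step 1: an exponential identity.* Let $H$ be bounded and measurable on $J\times[0,\infty)$, and set $H(x,y)=0$ for $x\notin J$. Let $\mathcal G_k=\mathcal F_k\vee\sigma(\tau_1,\dots,\tau_k)$, and define

$$\mathcal E_k=\exp\Big\{H(X_k,G_k(X_k))-\int_J\int_{G_{k-1}(x)}^{G_k(x)}(e^{H(x,y)}-1)\,dy\,dx\Big\}.$$

Given $\mathcal G_{k-1}$ and $\tau_k=t$, the mean of $e^{H(X_k,G_k(X_k))}$ is

$$a(t)=1+\int_J\big(e^{H(x,\,G_{k-1}(x)+tp_k(x))}-1\big)p_k(x)\,dx\ \ge\ e^{-\sup|H|}.$$

By a change of variables, the double integral in $\mathcal E_k$ equals $\int_0^{\tau_k}(a(s)-1)\,ds$. Therefore

$$\mathsf E(\mathcal E_k\mid\mathcal G_{k-1})=\int_0^\infty a(t)\,e^{-\int_0^ta(s)ds}\,dt=1 .$$

Multiplying over $k$, we obtain

$$\mathsf E\Big[\exp\Big\{\sum_{k=1}^nH(X_k,G_k(X_k))-\int_J\int_0^{G_n(x)}(e^H-1)\,dy\,dx\Big\}\ \Big|\ \mathcal F_0\Big]=1. \tag{4.2}$$

*Step 2: the Poisson process.* Let $\Gamma'$ be a unit-rate Poisson process on $J\times[0,\infty)$, independent of everything else. Let $\Gamma$ consist of the points $(X_k,G_k(X_k))$ with $k\le n$ and $X_k\in J$, together with the points of $\Gamma'$ above the graph of $G_n$.

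Take $H$ with bounded support. Integrating out $\Gamma'$ and then using (4.2) gives

$$\mathsf E\Big[\exp\sum_{\Gamma}H\ \Big|\ \mathcal F_0\Big]=\exp\iint(e^H-1).$$

So $\Gamma$ is a unit-rate Poisson process independent of $\mathcal F_0$. Let $\Pi$ consist of the first coordinates of the points of $\Gamma$ with $y\le nf(x)$.

Let $\mu^+$ count the $X_k\in J$ with $G_k(X_k)>nf(X_k)$. Let $\mu^-$ count the first coordinates of the points of $\Gamma'$ with $G_n(x)<y\le nf(x)$. Put $\nu^\pm=(G_n-nf)_\pm\,dx$. Then

$$Q_n=(\mu^+-\nu^+)-(\mu^--\nu^-).$$

For either pair $(\mu,\nu)$, any interval $I\subset J$ and any real $\theta$,

$$\mathsf E\exp\{\theta\mu(I)-(e^\theta-1)\nu(I)\}=1 .$$

For $\mu^+$ this is (4.2) with $H=\theta\mathbf 1\{x\in I,\ y>nf(x)\}$. For $\mu^-$ it holds because $\mu^-$ is Poisson given $\mathcal G_n$. The usual Chernoff argument now gives Bernstein's inequality: for $v,t>0$,

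$$\mathsf P\big(|\mu(I)-\nu(I)|>\sqrt{2vt}+t,\ \ \nu(I)\le v\big)\le2e^{-t}. \tag{4.3}$$

*Step 3: chaining.* Put $v=bR+3L$, $v_j=2^{-j/2}v$ and $t_j=3L+2j$. Let $j_*$ be the largest $j\ge0$ with $v_j\ge t_j$. Its maximality gives $v_{j_*}\le2t_{j_*}$.

On the event $\{\|G_n-nf\|_b\le R\}$, the Cauchy–Schwarz inequality shows that every dyadic subinterval $I$ of a cell with length $2^{-j}b$ has $\nu(I)\le v_j$. By (4.3), all these intervals with $j\le j_*$ satisfy

$$|\mu(I)-\nu(I)|\le3\sqrt{v_jt_j},$$

except on a part of that event with probability at most $Cb^{-1}\sum_j2^je^{-t_j}\le Cb^2$.

An initial segment of a cell is a disjoint union of at most one dyadic interval from each level $j\le j_*$, and a remainder contained in an interval $I_*$ of level $j_*$. On the remainder, $|\mu-\nu|$ is at most

$$\max(\mu(I_*),\nu(I_*))\le v_{j_*}+3\sqrt{v_{j_*}t_{j_*}}\le5\sqrt{v_{j_*}t_{j_*}} .$$

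Hence every subinterval $I$ of a cell has

$$|\mu(I)-\nu(I)|\le C\sum_j\sqrt{v_jt_j}\le C\sqrt{vL}.$$

The lemma follows from (4.1). $\square$

### 4.2. Proof of Lemma 4.2

By Komlós, Major and Tusnády (1975, 1976), a unit-rate Poisson process $N$ can be coupled with a Brownian motion $W$ so that

$$\mathsf P\Big(\sup_{t\le S}|N(t)-t-W(t)|>C\log S+x\Big)\le Ce^{-x/C},\qquad S\ge2,\ x>0 . \tag{4.4}$$

Let $x_0=\min J$ and $F(y)=\int_{x_0}^yf$. Write $\Pi([x_0,y])=N(nF(y))$ and $W(nF(y))=\sqrt n\int_{x_0}^y\sqrt f\,dB$, where $B$ is a Brownian motion on $J$. Define $Z_n(x)=(b\lambda_K)^{-1/2}\int K_x\,dB$. By (4.1) and (4.4), the difference in the lemma is, uniformly in $x$,

$$O_{\mathsf P}\Big(\frac{\log n}{\sqrt{nb}}\Big)+\frac1{\sqrt{b\lambda_Kf(x)}}\int K_x(y)\big(\sqrt{f(y)}-\sqrt{f(x)}\big)\,dB(y).$$

On a cell with left endpoint $x'$, the processes

$$\int_{x'}^y\big(\sqrt f-\sqrt{f(x')}\big)\,dB\qquad\text{and}\qquad b^\gamma\big(B(y)-B(x')\big)$$

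are Gaussian martingales in $y$ with variances at most $Cb^{1+2\gamma}$. The reflection principle and a union bound show that their maxima over all cells are $O_{\mathsf P}(b^\gamma\sqrt{bL})$. Also $|\sqrt{f(x')}-\sqrt{f(x)}|\le Cb^\gamma$ whenever the cell meets the support of $K_x$. So (4.1) bounds the last term of the difference by $O_{\mathsf P}(b^\gamma\sqrt L)$. $\square$

### 4.3. Proof of Lemma 4.3

The process $Z$ is stationary and $2A$-dependent, and its correlation function satisfies $|r(s)|<1$ for $s\ne0$. As $s\to0$, we have $r(s)=1-K_1|s|+o(|s|)$ if $K_1>0$, and $r(s)=1-K_2s^2+o(s^2)$ otherwise.

Let $\varphi$ be the standard normal density. By Pickands' theorem (Leadbetter, Lindgren and Rootzén, 1983, Theorem 12.2.9), as $y\to\infty$ the probability $\mathsf P(\sup_{[0,w]}Z>y)$ is asymptotic to $wK_1y\varphi(y)$ in the first case and to $w\sqrt{K_2/\pi}\,\varphi(y)$ in the second. Thus, locally uniformly in $z$,

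$$\mathsf P\Big(\sup_{[0,w]}Z>d_n+z/u_n\Big)\sim w\,e^{-L-z}. \tag{4.5}$$

We also use the Borell–TIS inequality in the following form. If centered continuous Gaussian fields $U_n$ have variances at most $\sigma^2$ and bounded expected suprema, and $y_n\sim\theta u_n$ with $\theta>0$, then

$$\mathsf P(\sup U_n>y_n)\le b^{\theta^2/\sigma^2+o(1)} . \tag{4.6}$$

(i) First fix $h$. Divide $T$ into blocks of length $wb$, separated by gaps of length $2Ab$. Let $x_i$ be a point of block $i$. Let $E_i$ be the event that $|Z_n+h/u_n|>d_n+z/u_n$ somewhere in that block.

Apply (4.6) to $Z(s)-Z(t)$, whose variance is bounded away from $4$. It shows that an upper and a lower exceedance both occur in a given block with probability $o(b)$. So (4.5) gives, uniformly in $i$,

$$\mathsf P(E_i)\sim2w\,e^{-L-z}\cosh h(x_i).$$

Put $\pi_i=\mathsf P(E_i\mid Z')$. The $\pi_i$ are independent, and the $E_i$ are conditionally independent given $Z'$.

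Let $\tilde Z_n$ and $\tilde E_i$ be obtained by replacing $Z''$ with an independent copy. Then $\mathsf E\pi_i^2=\mathsf P(E_i\cap\tilde E_i)$. The fields $\pm Z_n(x)\pm\tilde Z_n(x')$ have variance at most $4-2\eta_n$. Hence (4.6) with $\theta=2$ gives $\mathsf E\pi_i^2=o(b)$, uniformly in $i$.

It follows that $\sum_i\pi_i^2\to0$ in probability and $\mathsf{Var}(\sum_i\pi_i)\to0$. Therefore

$$\mathsf P\Big(\bigcap_iE_i^c\ \Big|\ Z'\Big)=\prod_i(1-\pi_i)\to\Psi(z,h)^{w/(w+2A)}\quad\text{in probability.}$$

By (4.5), an exceedance outside the blocks has probability at most $C/w+o(1)$, with $C$ independent of $w$. Letting $w\to\infty$ proves the assertion for fixed $h$.

Changing $h$ by at most $\epsilon$ in supremum norm keeps the conditional probability between its values at $z-\epsilon$ and $z+\epsilon$. A finite $\epsilon$-net of $\mathcal H$ therefore gives uniformity.

(ii) The upper bound follows from (4.5) and a union bound. The lower bound follows from (4.5) and the independence of the blocks contained in $I$. $\square$

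## 5. Proofs of Theorems 3.1–3.3 and Proposition 2.1

For a sequence $c=(c_i)_{i\ge0}$, extended by zero to $i<0$, define the seminorm

$$[c]_n=\Big\{\sum_{j\in\mathbb Z}\Big(\sum_{k=1}^nc_{k-j}\Big)^2\Big\}^{1/2}\le\sqrt n\sum_i|c_i| .$$

Let $\mathcal P_j=\mathsf E(\cdot\mid\mathcal F_j)-\mathsf E(\cdot\mid\mathcal F_{j-1})$. Suppose that $(W_k)$ is stationary and adapted, that $\mathsf E(W_k\mid\mathcal F_{-\infty})=0$, and that $\|\mathcal P_0W_i\|_q\le c_i$ for some $q\ge2$. Expanding in the projections $\mathcal P_j$ and applying Burkholder's and Minkowski's inequalities gives the standard bound

$$\Big\|\sum_{k=1}^nW_k\Big\|_q\le C[c]_n . \tag{5.1}$$

The same argument applies to random functions on $J$, with the norm of $L^q(\mathsf P\otimes dx)$.

**Proof of Theorem 3.1.** Here $p_k(x)=f_\varepsilon(x-Y_k)$ is bounded and $f$ is Lipschitz. So (C2) and (C3) hold for a suitable $J$.

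Both $f_\varepsilon$ and $f_\varepsilon'$ are bounded and Lipschitz. By Jensen's inequality, $\|\mathcal P_0p_i(x)\|_2+\|\mathcal P_0p_i'(x)\|_2\le C\omega_i$, where $p_i'$ is the derivative in $x$. Hence (5.1) gives

$$\mathsf E\int_J\big[D_n^2+(D_n')^2\big]\le C\mathcal Z_n . \tag{5.2}$$

This integral bounds $\sup_JD_n^2$ up to a constant, so (2.1) follows. If $\sum\omega_i<\infty$, then $\mathcal Z_n=O(n)$, and $bL\to0$ automatically. $\square$

**Proof of Theorem 3.2.** We verify (C5) with $s_n=\sigma_n=[a]_n$. The quantity

$$\frac{[\,|a|\,]_n^2}{n}=\sum_{h\in\mathbb Z}\Big(1-\frac{|h|}n\Big)_+\sum_i|a_ia_{i+h}|$$

increases to infinity with $n$. Since $a-|a|$ has finite support, $\sigma_n=[\,|a|\,]_n+O(\sqrt n)$. Consequently

$$\sigma_n\sim[\,|a|\,]_n,\qquad\sqrt n=o(\sigma_n),\qquad\limsup_n\sigma_{\lceil\eta n\rceil}/\sigma_n\le\sqrt\eta .$$

As $\omega_i\le\sqrt2|a_i|$, the bound (5.2) shows that $D_n/\sigma_n$ is tight in $C(J)$.

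The limit is identified by the reduction principle of Ho and Hsing (1996). We follow the argument in Lemma 4.1 of Liu and Wu (2010). Fix $x$. For $i\ge1$, let $\phi_i$ be the density of $\sum_{j<i}a_j\varepsilon_{i-j}$, and let $U_i=\sum_{j>i}a_j\varepsilon_{i-j}$. Then $\mathcal P_0[p_i(x)+f'(x)X_i]$ is the conditional mean, given $\mathcal F_0$, of

$$\phi_i(x-a_i\varepsilon_0-U_i)-\phi_i(x-a_i\varepsilon_0'-U_i)+a_i(\varepsilon_0-\varepsilon_0')f'(x).$$

The functions $\phi_i'$ and $\phi_i''$ are bounded uniformly in $i$. Also $f'(x)=\mathsf E\phi_i'(x-a_i\varepsilon_0-U_i)$, so $\phi_i'(x)\to f'(x)$. By the mean value theorem, the displayed variable equals $a_i(\varepsilon_0-\varepsilon_0')$ times a bounded factor that tends to zero in probability. Its $L^2$ norm is therefore $|a_i|\,o(1)$.

By (5.1), for every $\epsilon>0$,

$$\Big\|D_n(x)+f'(x)\sum_{k=1}^nX_k\Big\|_2\le\epsilon\,[\,|a|\,]_n+C_\epsilon\sqrt n .$$

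The left side is thus $o(\sigma_n)$. Finally, for a linear process, $\sigma_n^{-1}\sum_{k\le n}X_k\Rightarrow N(0,1)$ whenever $\sigma_n\to\infty$ (Ibragimov and Linnik, 1971, Theorem 18.6.5). Hence $D_n/\sigma_n\Rightarrow\zeta f'$. $\square$

**Proof of Theorem 3.3.** Choose $q\in(2,a+1)$, and let $\|\cdot\|_q$ be the norm of $L^q(\mathsf P\otimes dx)$ on $J$. The function $e_k=\mathsf E(p_k\mid\mathcal F_0)-f$ is bounded. We claim that $\|e_k\|_q^q=O(k^{-a})$.

In case (i), this follows from $\mathsf E\int_J|e_k|\le2\beta(k)$.

In case (ii), $e_k$ is Lipschitz with a nonrandom constant. So if $|e_k(x)|>t$, then $|\int_Ie_k|\ge t^2/C$ for a nonrandom interval $I\subset J$ that contains $x$ and has length proportional to $t$. Since $\mathsf E|\int_Ie_k|\le2\alpha(k)$, we get $\mathsf P(|e_k(x)|>t)\le C\alpha(k)t^{-2}$. Integrating against $qt^{q-1}$ over the bounded range of $t$ proves the claim, because $q>2$.

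The claim implies $\mathsf E(p_k\mid\mathcal F_{-\infty})=f$, so $e_k=\sum_{j\le0}\mathcal P_jp_k$. Put $c_i=\|\mathcal P_0p_i\|_q$. Burkholder's lower inequality gives

$$\sum_{i\ge k}c_i^q\le\mathsf E\int_J\Big(\sum_{j\le0}|\mathcal P_jp_k|^2\Big)^{q/2}\le C\|e_k\|_q^q\le Ck^{-a}.$$

By Hölder's inequality, $\sum_{k\le i<2k}c_i\le Ck^{1-(a+1)/q}$. Summing over dyadic $k$ shows that $\sum c_i<\infty$. Now (5.1) yields $\|D_n\|_b=O_{\mathsf P}(b^{-1/q}\sqrt n)$, which implies (2.1).

For the counterexample, let $0<a\le1$. Take a stationary integer-valued renewal process whose interarrival time $\tau$ satisfies $\mathsf P(\tau\ge j)=j^{-1-a}$ for $j\ge1$. Let $U_k$ be the time from $k$ to the first renewal at or after $k$, and let $I_k=\mathbf 1\{U_k=0\}$. Let the $\varepsilon_k$ be i.i.d. standard normal and independent of the renewal process. Set $\xi_k=(\varepsilon_k,U_k)$ and $X_k=\varepsilon_k+I_{k-1}$. The conditional densities $p_k=\varphi(\cdot-I_{k-1})$ are positive, bounded and Lipschitz.

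The renewal sequence $v_j$, extended by zero to $j<0$, satisfies $|v_j-1/\mathsf E\tau|=O(j^{-a})$ (Rogozin, 1973). Since also $\mathsf P(U_0>k/2)=O(k^{-a})$, we have

$$\alpha(k+1)\le\beta(k+1)\le\mathsf E|v_{k-U_0}-1/\mathsf E\tau|=O(k^{-a}).$$

On the other hand,

$$D_n=\big[\varphi(\cdot-1)-\varphi\big]\sum_{k=0}^{n-1}(I_k-\mathsf EI_k).$$

By the classical limit theorem for renewal counts, the last sum divided by $s_n$ has a nondegenerate limit. The limit is stable with $s_n=n^{1/(1+a)}$ when $a<1$, and normal with $s_n=\sqrt{n\log n}$ when $a=1$. So (C5) holds.

Theorem 2.2(iii) now shows that (1.1) fails for $a=1$ and $b=1/\log n$. For $a<1$ it fails even for $b=n^{-\delta}$ with $0<\delta\le(1-a)/(1+a)$. $\square$

**Proof of Proposition 2.1.** Put $m=nb$, $y=d_n+z/u_n$ and $\gamma=\sqrt{2/(9c)}$. Then $y^3/(6\sqrt m)\to\gamma$ and $y\varphi(y)\sim e^{-L-z}$.

Replacing the sample size by a Poisson variable with mean $n$ changes $O_{\mathsf P}(\sqrt n)$ points. Since $n^{3/2}b^2\to0$, with probability tending to one no interval of length $b$ contains three of them.

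Let $S(t)$, $0\le t\le e^L$, count the points of a rate-$m$ Poisson process in $(t,t+1]$. It suffices to bound the probability that $S$ visits neither of the levels

$$k_+=\lceil m+y\sqrt m\rceil+3,\qquad k_-=\lfloor m-y\sqrt m\rfloor-3 .$$

Writing $\pi(k)=e^{-m}m^k/k!$, Stirling's formula gives $\pi(k_\pm)\sim m^{-1/2}\varphi(y)e^{\pm\gamma}$.

Fix $\theta\in(0,1/2)$ and put $r=\lceil\theta y\sqrt m\rceil$. Let $A_i^\pm$ be the event that $S$ visits $k_\pm$ during $[i,i+1]$ and that $\pm(k_\pm-S(t))\ge r$ at both $t=i$ and $t=i+1$.

We compute $\mathsf P(A_i^\pm)$ by reflection, as is usual for scan statistics. The variables $S(i)$ and $S(i+1)$ are independent. Given their values $j$ and $j'$, the path makes $j$ downward and $j'$ upward steps in uniformly random order. If $j$ and $j'$ lie on the same side of $k$, the path visits $k$ with conditional probability $\binom{j+j'}{k}\big/\binom{j+j'}{j}$. The joint probability of these endpoints and a visit is thus $\pi(k)\pi(j+j'-k)$. Summing over $j$ and $j'$ gives

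$$\mathsf P(A_i^\pm)=\pi(k_\pm)\,\mathsf E\big(\pm(k_\pm-S(0))-2r+1\big)_+\sim(1-2\theta)\,e^{-L-z\pm\gamma}.$$

Next we show that any two of the four events $A_0^\pm,A_1^\pm$ occur together with probability $o(b)$. By (4.4), outside an event of probability $O(b^2)$, the process $(S-m)/\sqrt m$ is within $o(1)$ of a copy of $Z$ on $[0,2]$. Here $Z$ has correlation function $(1-|s|)_+$. Put $\delta=\theta^2/4$. If two of the four events occur, then there are $s,t\in[0,2]$ for which either

$$|s-t|\ge\delta\ \text{ and }\ \min(|Z(s)|,|Z(t)|)\ge y-1,$$

or

$$|s-t|\le\delta\ \text{ and }\ |Z(s)-Z(t)|\ge\theta y-1 .$$

Both alternatives have probability $o(b)$ by (4.6). For the first, apply it to $\pm Z(s)\pm Z(t)$ with $\sigma^2=4-2\delta$. For the second, apply it to $Z(s)-Z(t)$ with $\sigma^2=2\delta$.

The events $A_i=A_i^+\cup A_i^-$ are 1-dependent. By Theorem 1 of Arratia, Goldstein and Gordon (1989), the probability that none of them occurs differs from $\exp\{-\sum_i\mathsf P(A_i)\}$ by at most

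$$\sum_{|i-j|\le1}\mathsf P(A_i)\mathsf P(A_j)+\sum_{|i-j|=1}\mathsf P(A_i\cap A_j)=o(1).$$

It therefore converges to $\exp\{-2(1-2\theta)e^{-z}\cosh\gamma\}$. Letting $\theta\downarrow0$ completes the proof. $\square$
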